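\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\den}{\operatorname{den}}

\begin{document}

\title{Dense dilations of finite sets by perfect powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Glasner property, dense dilations, Gauss sums, large sieve, Burgess bound}
\maketitle

\section*{\textbf{Abstract}}
Let $k_d(\varepsilon)$ be the least $k$ such that any $k$ points of the circle have an $\varepsilon$-dense dilation by a $d$-th power. Alon and Peres proved that $k_d(\varepsilon)\ll\varepsilon^{-2d-\delta}$ for every $\delta>0$. We lower the exponent $2d$ to $\frac83$ for all $d\geq2$, and to $\frac73$ for squares. In the other direction, we show that $k_d(\varepsilon)\gg\varepsilon^{-2}(\log\frac1\varepsilon)^{a_d}$ with $a_d>d$. Assuming the standard conjecture on short sums of real characters, we prove that the optimal exponent for squares is $2$.

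\section{\textbf{Introduction}}

A subset of $\T=\mathbb R/\Z$ is called $\varepsilon$-dense if it meets every open arc of length $\varepsilon$. Glasner \cite{Gla79} discovered that every infinite set $X\subset\T$ has an $\varepsilon$-dense dilation $nX$ with $n\in\mathbb N$. Berend and Peres \cite{BP93} showed that a finite number of points, depending only on $\varepsilon$, already suffices, and that this number is at least of order $\varepsilon^{-2}$. Alon and Peres \cite{AP92} then obtained the nearly matching upper bound $\varepsilon^{-2-\delta}$ by a second moment argument.

The problem is much less understood when the multiplier is restricted to a sparse sequence. For the values of a polynomial of degree $d$, Alon and Peres proved that $\varepsilon^{-2d-\delta}$ points suffice, and Nair and Velani \cite{NV98} extended this to prime arguments. Later work has concentrated on higher-dimensional tori and matrix actions; see \cite{KL13,BF23,Shp23}.

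This paper concerns the sequences $(n^d)_{n\geq1}$ on the circle. Let $k_d(\varepsilon)$ be the least $k$ such that, for every $X\subset\T$ with $|X|\geq k$, the set $n^dX$ is $\varepsilon$-dense for some $n\in\mathbb N$. To our knowledge, the best published estimates are
\[
 \varepsilon^{-2}\ll k_d(\varepsilon)\ll_{d,\delta}\varepsilon^{-2d-\delta}.
\]
Our first result improves the upper bound for every $d\geq2$.

\begin{theorem}\label{thm:upper}
Let $d\geq2$ and $\delta>0$. For $0<\varepsilon<1$,
\[
 k_d(\varepsilon)\ll_{d,\delta}\varepsilon^{-\frac83-\delta},
 \qquad
 k_2(\varepsilon)\ll_{\delta}\varepsilon^{-\frac73-\delta}.
\]
Both bounds remain true if $n$ is required to be prime.
\end{theorem}

Our second result shows that $\varepsilon^{-2}$ is not the true order for any $d\geq2$. Put
\[
 a_d=\frac1{\varphi(d)}\sum_{\substack{a\bmod d\\(a,d)=1}}\gcd(a-1,d)^2-1 .
\]
Then $a_2=3$, and the term $a=1$ alone gives $a_d>d$.

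\begin{theorem}\label{thm:lower}
Let $d\geq2$. For all sufficiently small $\varepsilon$,
\[
 k_d(\varepsilon)\gg_d\varepsilon^{-2}\big(\log\tfrac1\varepsilon\big)^{a_d}.
\]
\end{theorem}

The exponent $\frac73$ comes from the threshold $\frac14$ in Burgess's estimate for character sums \cite{Bur63}. It is conjectured that this threshold can be removed, in the following sense.

\smallskip
\noindent\textbf{Hypothesis (H).} \emph{For every $\gamma>0$ there are $C,\rho>0$ such that
\[
 \Big|\sum_{t<y\leq t+h}\chi(y)\Big|\leq Chq^{-\rho}
\]
for every real primitive character $\chi$ of conductor $q>1$, every $t\in\Z$ and every $h\geq q^\gamma$.}

\begin{theorem}\label{thm:cond}
If {\rm (H)} holds, then $k_2(\varepsilon)=\varepsilon^{-2+o(1)}$ as $\varepsilon\to0$.
\end{theorem}

As in \cite{AP92}, we choose $n$ at random and study a smoothed count of the points of $n^dX$ in a short arc. There, the complete exponential sums arising from the second moment are bounded one at a time, which produces the exponent $2d$. We instead expand the count in Dirichlet characters before squaring. A character of order dividing $d$ is constant on $d$-th powers, so randomizing $n$ does not affect it. We therefore split each character into such a factor $\chi$ and a complementary factor $\psi$, and sort the terms by the conductor of $\chi$.

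When this conductor is small, we use orthogonality in $\psi$ and a large sieve inequality in $\chi$. When it is large, the second moment is too wasteful, and we work in the uniform norm. Poisson summation turns the contribution of $\chi$ into a sum of $\chi$ over a short interval. By the mean value form of Burgess's estimate, due to Heath-Brown \cite{HB13} and Shao \cite{Sha15}, this sum is small outside a very sparse set of intervals. Only that sparse set is estimated in mean square. A preliminary clustering step reduces an arbitrary set $X$ to translates of sets of rationals with polynomially bounded denominators.

\begin{remark}\label{rmk:barrier}
{\rm We do not determine the optimal exponent unconditionally, and some further information on character sums is necessary to do so. Let $I$ be an open arc of length $\varepsilon=P^{\gamma-1}$ not containing $0$. Let $\mathcal P$ be a set of odd primes $p\in[P,2P]$ such that $(\frac yp)$ takes a single value $s_p$ on the integers $y$ with $\frac yp\in I$. No dilation by a square of the set
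\[
 \big\{\tfrac ap:\ p\in\mathcal P,\ (\tfrac ap)=-s_p\big\}
\]
meets $I$, so $k_2(\varepsilon)>\frac12(P-1)|\mathcal P|$. The exponent $2$ for squares therefore implies $|\mathcal P|\leq P^{1-2\gamma+o(1)}$. We cannot prove this bound for $0<\gamma<\frac14$.}
\end{remark}

Section \ref{sec:prel} collects the facts we need about characters, and sets up the averaging and the clustering. Section \ref{sec:dec} decomposes the counting function. Sections \ref{sec:small} and \ref{sec:large} treat small and large conductors. Theorems \ref{thm:upper} and \ref{thm:cond} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}.

We write $e(t)=e^{2\pi it}$, and $\omega(q)$ for the number of primes dividing $q$. For $x\in\T$, $\den(x)$ is the order of $x$, with $\den(x)=\infty$ if $x$ is irrational. Until Section \ref{sec:lower} we fix $d\geq2$ and $0<\delta<\frac13$, and put
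\[
 \eta=\frac\delta{20},\qquad J=\Big\lceil\frac{12}\delta\Big\rceil,\qquad A=3\cdot10^J .
\]
The parameter $M$ is a constant multiple of $\varepsilon^{-1}$ and is assumed large. Implied constants may depend on $d$ and $\delta$. The notation $F\lessapprox G$ means that $F\ll_\kappa M^\kappa G$ for every $\kappa>0$. For example, if $q\leq M^A$ and $C$ is fixed, then $C^{\omega(q)}$, $q/\varphi(q)$ and the number of divisors of $q$ are all $\lessapprox1$.

\section{\textbf{Preliminaries}}\label{sec:prel}

\subsection{Dirichlet characters}
We write $q_\lambda$ for the conductor of a primitive character $\lambda$, and $\tau(\lambda)$ for its Gauss sum. Thus $|\tau(\lambda)|=q_\lambda^{1/2}$, and
\begin{equation}\label{eq:gauss}
 \sum_{b\bmod q_\lambda}\bar\lambda(b)\,e(bl/q_\lambda)=\tau(\bar\lambda)\lambda(l),\qquad l\in\Z .
\end{equation}
The character $\lambda$ is a product of primitive characters to coprime prime power moduli, its \emph{local components}.

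Let $\cX$ be the set of primitive characters of order dividing $d$. A primitive character is called \emph{free} if none of its local components has order dividing $d$. The character of conductor $1$ belongs to both classes. Every primitive character factors uniquely as
\[
 \lambda=\chi\psi,\qquad \chi\in\cX,\quad\psi\text{ free},\quad(q_\chi,q_\psi)=1 ,
\]
and then $\lambda(n^d)=\psi(n)^d$ whenever $(n,q_\lambda)=1$.

At most $2d^{\omega(q)}$ characters modulo $q$ have order dividing $d$. Hence
\begin{equation}\label{eq:count}
 \#\{\chi\in\cX:\ q_\chi\leq E\}\ll_\kappa E^{1+\kappa}.
\end{equation}
A local component modulo $p^j$ of a character $\chi\in\cX$ has $j=1$ if $p\nmid d$, and $p^j\mid p^2d$ if $p\mid d$. So $\chi=\chi_0\chi_1$, where the two conductors are coprime, $q_{\chi_0}\leq d^3$, and $q_{\chi_1}$ is squarefree.

\begin{lemma}\label{lem:expand}
Let $y=a/q$ with $(a,q)=1$. For $g\in\mathbb N$ and $\lambda$ primitive, put
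\[
 \alpha(y;g,\lambda)=\frac{g\,\mu(h)\,\bar\lambda(h)\,\lambda(a)\,\tau(\bar\lambda)}{\varphi(q)}
 \qquad\text{if } q=ghq_\lambda\text{ with }h\in\mathbb N,
\]
and $\alpha(y;g,\lambda)=0$ if $gq_\lambda\nmid q$. Then, for $m\neq0$ and $(u,q)=1$,
\[
 e(umy)=\sum_{g\mid m}\sum_\lambda\alpha(y;g,\lambda)\,\lambda(u)\,\lambda(m/g).
\]
\end{lemma}

\begin{proof}
Each character modulo $q$ is induced by a unique primitive $\lambda$ with $q_\lambda\mid q$. By orthogonality,
\[
 e(umy)=\frac1{\varphi(q)}\sum_{q_\lambda\mid q}\lambda(ua)
 \sum_{\substack{b\bmod q\\(b,\,q/q_\lambda)=1}}\bar\lambda(b)\,e(bm/q).
\]
By M\"obius inversion, the inner sum equals
\[
 \sum_{gh=q/q_\lambda}\mu(h)\bar\lambda(h)\sum_{b\bmod gq_\lambda}\bar\lambda(b)\,e\Big(\frac{bm}{gq_\lambda}\Big).
\]
The last sum vanishes unless $g\mid m$. In that case it equals $g\tau(\bar\lambda)\lambda(m/g)$, by \eqref{eq:gauss}.
\end{proof}

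We use three published estimates. The first is the classical large sieve \cite[Theorem 7.13]{IK04}:
\begin{equation}\label{eq:LS}
 \sum_{\substack{\lambda\ \mathrm{primitive}\\ q_\lambda\leq E}}\Big|\sum_{1\leq l\leq N}c_l\lambda(l)\Big|^2\ll(E^2+N)\sum_l|c_l|^2 .
\end{equation}
The second is Heath-Brown's quadratic large sieve \cite{HB95}. With $q$ and $s$ restricted to odd squarefree positive integers,
\begin{equation}\label{eq:HB}
 \sum_{q\leq E}\Big|\sum_{s\leq N}c_s\Big(\frac sq\Big)\Big|^2\ll_\kappa(EN)^\kappa(E+N)\sum_s|c_s|^2 .
\end{equation}
The third is the following theorem of Shao \cite{Sha15}, which sharpens a result of Heath-Brown \cite{HB13}. For $t\in\Z$, put
\[
 V_{\chi,H}(t)=\max_{h\leq H}\Big|\sum_{t<y\leq t+h}\chi(y)\Big| .
\]

\begin{lemma}[Shao]\label{lem:shao}
Let $\chi$ be primitive with cubefree conductor $q>1$, let $r\in\mathbb N$, and let $H>q^{1/(2r)}$ be an integer. If $0\leq t_1<t_2<\dots<q$ are integers with $t_{j+1}-t_j\geq H$, then
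\[
 \sum_jV_{\chi,H}(t_j)^{2r}\ll_{r,\kappa}q^{\frac12+\frac1{2r}+\kappa}H^{2r-2}.
\]
\end{lemma}

\subsection{Averages over primes}
Fix a free ultrafilter on $\mathbb N$. For a bounded function $F$, defined at all large primes, let $\E F$ be the limit along this ultrafilter of the average of $F(n)$ over the primes $n\leq T$. The functional $\E$ is linear and positive, and $\E1=1$. In particular $\E|F|\leq(\E|F|^2)^{1/2}$. If $F$ is real and $\E F<k$, then $F(n)<k$ for infinitely many primes $n$. By the prime number theorem in progressions, $\E\xi=0$ for every non-principal Dirichlet character $\xi$.

\begin{lemma}\label{lem:primes}
For every Dirichlet character $\xi$ and every $\beta\in\T$,
\[
 \big|\E\,\xi(n)e(\beta n^d)\big|\ll\den(\beta)^{-1/3},
\]
uniformly in $\xi$. The right side is interpreted as $0$ if $\beta$ is irrational.
\end{lemma}

\begin{proof}
A real polynomial with an irrational non-constant coefficient is equidistributed modulo $1$ along the primes; this is the theorem of Vinogradov and Rhin \cite{Rhi73}. Expanding $\xi$ in additive characters, we obtain the claim for irrational $\beta$.

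Let $\beta=a/q$ in lowest terms. For primes $n>q$,
\[
 e(\beta n^d)=\frac1{\varphi(q)}\sum_{\xi'\bmod q}\xi'(a)\,\tau(\bar\xi')\,\xi'(n)^d ,
\]
and $|\tau(\bar\xi')|\leq\sqrt q$ for every character modulo $q$. We have $\E\,\xi\xi'^d\neq0$ for at most $2d^{\omega(q)}$ characters $\xi'$. The average is therefore at most $2d^{\omega(q)}\sqrt q/\varphi(q)\ll q^{-1/3}$ in modulus.
\end{proof}

\subsection{A band-limited minorant}
Let $\phi\neq0$ be a real even Schwartz function whose Fourier transform is supported in $[-\frac12,\frac12]$. For a large constant $C_0$ and a suitable $c>0$, the function $W(t)=c(1-t^2/C_0^2)\phi(t)^2$ has integral $1$. Its Fourier transform $w$ is even, smooth and supported in $[-1,1]$, with $w(0)=1$. Set
\[
 M=\frac{2C_0}\varepsilon,\qquad
 \Phi(t)=\sum_{m\in\Z}w(m/M)e(mt)=M\sum_{j\in\Z}W\big(M(t+j)\big).
\]
Then $\Phi\leq0$ outside the open arc of length $\varepsilon$ centred at $0$. Consequently, for a finite set $X'\subset\T$,
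\begin{equation}\label{eq:criterion}
 \sup_{\theta\in\T}\Big|\sum_{x\in X'}\Phi(n^dx-\theta)-|X'|\Big|<|X'|
 \quad\Longrightarrow\quad n^dX'\text{ is $\varepsilon$-dense}.
\end{equation}

\subsection{Clusters}
The next lemma is an instance of the ball-growing argument familiar from metric Ramsey theory; compare \cite{BLMN05}.

\begin{lemma}\label{lem:cluster}
Let $X\subset\T$ be finite and nonempty. There are a number $Q\in[M^3,M^A]$, finitely many points $x_c\in X$, and nonempty finite sets $Y_c\subset\mathbb Q/\Z$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] The sets $x_c+Y_c$ are disjoint subsets of $X$, and $\sum_c|Y_c|\geq|X|^{1-1/J}/J$.
\item[{\rm(ii)}] $\den(y)\leq Q$ for all $c$ and all $y\in Y_c$.
\item[{\rm(iii)}] $\den(x_c-x_{c'})>Q^{10}$ for $c\neq c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q_j=M^{3\cdot10^j}$ for $0\leq j\leq J$. Start with $R=X$, and repeat the following step until $R$ is empty. Pick $x\in R$, and let
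\[
 B_j=\{x'\in R:\ \den(x'-x)\leq Q_j\}.
\]
Since $1\leq|B_0|$ and $|B_J|\leq|X|$, there is $j<J$ with $|B_{j+1}|\leq|X|^{1/J}|B_j|$. Record $B_j$ as a cluster with centre $x$ and label $j$, and delete $B_{j+1}$ from $R$.

The recorded clusters are disjoint and contain at least $|X|^{1-1/J}$ points. Keep those with the label $j$ that accounts for the most points, and take $Q=Q_j$. Property (iii) holds because a later centre has survived the deletion made at an earlier one.
\end{proof}

\section{\textbf{Decomposition of the counting function}}\label{sec:dec}

In Sections \ref{sec:dec}--\ref{sec:large} we fix a set $X$ with $|X|\leq M^3$, together with the data of Lemma \ref{lem:cluster}. Put $k=\sum_c|Y_c|$, so that $k\leq Q$. The letter $n$ denotes a prime larger than $Q$. In view of \eqref{eq:criterion}, we must estimate
\begin{align*}
 D_n(\theta)&=\sum_c\sum_{y\in Y_c}\Phi\big(n^d(x_c+y)-\theta\big)-k\\
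 &=\sum_{m\neq0}w(m/M)\,e(-m\theta)\sum_ce(mn^dx_c)\sum_{y\in Y_c}e(mn^dy).
\end{align*}
Define
\[
 A_{c,g}(\lambda)=\sum_{y\in Y_c}\alpha(y;g,\lambda),\qquad
 \mathcal A_g^2=\sum_c\sum_\lambda|A_{c,g}(\lambda)|^2 .
\]
These coefficients vanish unless $gq_\lambda\leq Q$. We may thus assume from now on that all conductors are at most $Q$.

For $\chi\in\cX$ and $l\in\Z$, put
\[
 U_{g,\chi,n}(l)=\sum_ce(gln^dx_c)\sum_{\psi\text{ free}}A_{c,g}(\chi\psi)\,\psi(n)^d\psi(l),
\]
with the convention that $A_{c,g}(\chi\psi)=0$ if $(q_\chi,q_\psi)>1$. We apply Lemma \ref{lem:expand} with $u=n^d$ and write $m=gl$. This gives $D_n=\sum_{g\leq M}\sum_{\chi\in\cX}D_{g,\chi,n}$, where
\begin{equation}\label{eq:piece}
 D_{g,\chi,n}(\theta)=\sum_{l\neq0}w(l/N)\,\chi(l)\,e(-lg\theta)\,U_{g,\chi,n}(l),
 \qquad N=\frac Mg .
\end{equation}
Whenever $g$ is given, $N$ stands for $M/g$. For $\nu\geq1$, let $D_n^{\leq\nu}$ be the sum of the terms $D_{g,\chi,n}$ with $q_\chi\leq N^\nu M^{2\eta}$, and let $D_n^{>\nu}=D_n-D_n^{\leq\nu}$.

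We begin with the size of the coefficients.

\begin{lemma}\label{lem:energy}
We have $\sum_gg^{-1}\mathcal A_g^2\lessapprox k$. Consequently, for every $s\geq1$,
\begin{equation}\label{eq:sumg}
 \sum_{g\leq M}(M/g)^s\mathcal A_g\lessapprox M^sk^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_{c,q}$ be the set of elements of $Y_c$ of order $q$. For $q_\lambda\mid q$, put $S_{c,q}(\lambda)=\sum_{a/q\in Y_{c,q}}\lambda(a)$. Orthogonality of the characters modulo $q$ gives
\[
 \sum_{q_\lambda\mid q}|S_{c,q}(\lambda)|^2=\varphi(q)|Y_{c,q}| .
\]
By the definition of $\alpha$,
\[
 |A_{c,g}(\lambda)|\lessapprox\sum_{h\leq Q}\frac{|S_{c,ghq_\lambda}(\lambda)|}{h\,q_\lambda^{1/2}} .
\]
Since $\sum_{h\leq Q}h^{-1}\lessapprox1$, the Cauchy--Schwarz inequality yields
\[
 \frac{|A_{c,g}(\lambda)|^2}g\lessapprox\sum_{h\leq Q}\frac{|S_{c,ghq_\lambda}(\lambda)|^2}{ghq_\lambda}.
\]
For given $q\leq Q$ and $\lambda$, the number of pairs $(g,h)$ with $ghq_\lambda=q$ is $\lessapprox1$. Summing over $c$, $g$ and $\lambda$ proves the first assertion. The second follows by Cauchy--Schwarz, because $\sum_{g\leq M}g^{1-2s}\lessapprox1$.
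\end{proof}

The next lemma says that different clusters and different free characters are almost orthogonal as $n$ varies.

\begin{lemma}\label{lem:orth}
Let $0<|m|\leq Q$, and let $z_{c,\psi}$ be complex numbers indexed by the clusters and by the free characters of conductor at most $Q$. Then
\[
 \E\Big|\sum_ce(mn^dx_c)\sum_\psi z_{c,\psi}\,\psi(n)^d\Big|^2\lessapprox\sum_{c,\psi}|z_{c,\psi}|^2 .
\]
\end{lemma}

\begin{proof}
Expand the square. If $c\neq c'$, then $\den(m(x_c-x_{c'}))>Q^9$. There are at most $kQ^2\leq Q^3$ indices $(c,\psi)$. By Lemma \ref{lem:primes}, the terms with $c\neq c'$ contribute
\[
 \ll Q^{-3}\Big(\sum_{c,\psi}|z_{c,\psi}|\Big)^2\leq\sum_{c,\psi}|z_{c,\psi}|^2 .
\]
For $c=c'$, the average $\E\,\psi^d\bar\psi'^d$ vanishes unless $\psi^d$ and $\psi'^d$ are induced by the same primitive character. Since $\psi$ and $\psi'$ are free, their conductors then have the same prime factors. For a given $\psi$, this leaves at most $2d^{\omega(q_\psi)}\lessapprox1$ choices of $\psi'$. The claim follows from $2|z_{c,\psi}z_{c,\psi'}|\leq|z_{c,\psi}|^2+|z_{c,\psi'}|^2$.
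\end{proof}

For the uniform estimates we regard $U_{g,\chi,n}$ as the Fourier transform of a measure.

\begin{lemma}\label{lem:measure}
For every prime $n>Q$ there are complex measures $\mu_{g,\chi,n}$ on $\T$ such that
\[
 U_{g,\chi,n}(l)=\int_\T e(lt)\,d\mu_{g,\chi,n}(t),
 \qquad
 \sum_g\sum_{\chi\in\cX}q_\chi^{1/2}\,\|\mu_{g,\chi,n}\|\lessapprox k ,
\]
where $\|\cdot\|$ is the total variation. The implied constants do not depend on $n$.
\end{lemma}

\begin{proof}
Let $\Psi(s)$ be the set of free characters of conductor $s$. We first claim that
\begin{equation}\label{eq:TV}
 \sum_{z\in(\Z/s\Z)^\times}\Big|\sum_{\psi\in\Psi(s)}\psi(z)\Big|\leq4^{\omega(s)}\varphi(s).
\end{equation}
Both sides are multiplicative, so let $s=p^j$ with $j\geq1$. In the group of characters modulo $s$, the set $\Psi(s)$ is the complement of the union of two subgroups: the characters defined modulo $p^{j-1}$, and those of order dividing $d$. Its indicator function is thus a signed sum of four indicator functions of subgroups. For a subgroup in place of $\Psi(s)$, the left side of \eqref{eq:TV} equals $\varphi(s)$. This proves the claim.

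Now fix $c$, $y=a/q\in Y_c$, $g$, $\chi$ and $s$, with $(s,q_\chi)=1$ and $q=ghsq_\chi$ for some $h\in\mathbb N$. The part of $U_{g,\chi,n}(l)$ coming from $y$ and $\Psi(s)$ is
\[
 e(gln^dx_c)\sum_{\psi\in\Psi(s)}\alpha(y;g,\chi\psi)\,\psi(n^d)\,\psi(l).
\]
It vanishes unless $(h,s)=1$. We have $\tau(\bar\chi\bar\psi)=\bar\chi(s)\bar\psi(q_\chi)\tau(\bar\chi)\tau(\bar\psi)$. Using this and \eqref{eq:gauss}, we rewrite the expression as
\[
 \zeta\,\frac{g\,q_\chi^{1/2}}{\varphi(q)}\sum_{z\in(\Z/s\Z)^\times}
 \Big(\sum_{\psi\in\Psi(s)}\psi(bz^{-1})\Big)\,e\Big(l\Big(\frac zs+gn^dx_c\Big)\Big).
\]
Here $b=an^d(hq_\chi)^{-1}$ is a unit modulo $s$, and $\zeta$ is independent of $l$ with $|\zeta|\leq1$. This is the Fourier transform of a measure. By \eqref{eq:TV}, its total variation multiplied by $q_\chi^{1/2}$ is at most
\[
 \frac{4^{\omega(s)}\,g\,q_\chi\,s}{\varphi(q)}\leq\frac{4^{\omega(q)}q}{\varphi(q)}\lessapprox1 .
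\]
For each of the $k$ pairs $(c,y)$, the number of admissible triples $(g,\chi,s)$ is $\lessapprox1$. Adding the corresponding measures completes the proof.
\end{proof}

\section{\textbf{Small conductors}}\label{sec:small}

In this section we prove the following estimate.

\begin{proposition}\label{prop:small}
For every $d\geq2$,
\[
 \E\|D_n^{\leq1}\|_\infty\lessapprox M^{\frac54+2\eta}k^{1/2}.
\]
If $d=2$ and $1\leq\nu\leq\frac43$, then
\[
 \E\|D_n^{\leq\nu}\|_\infty\lessapprox M^{\frac{1+\nu}2+\eta}k^{1/2}.
\]
\end{proposition}

We need a large sieve inequality for $\cX$. It is stated with a first power on the left. This matters for $d=2$, because real characters show no cancellation at square values of $l$.

\begin{lemma}\label{lem:sieve}
Let $1\leq N\leq E\leq M^A$. Let $v_\chi$, for $\chi\in\cX$ with $q_\chi\leq E$, be vectors in a Hilbert space. Then
\[
 \sum_{0<|l|\leq N}\Big\|\sum_\chi\chi(l)v_\chi\Big\|\lessapprox N^{1/2}E^{3/4}\Big(\sum_\chi\|v_\chi\|^2\Big)^{1/2}.
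\]
If $d=2$, then $E^{3/4}$ may be replaced by $E^{1/2}$.
\end{lemma}

\begin{proof}
Let $T(\chi)=\sum_{1\leq l\leq N}c_l\chi(l)$ with $\sum|c_l|^2=1$. Following a standard device, we apply \eqref{eq:LS} to $T^2$. This is a character sum of length $N^2$, and by the divisor bound its coefficients have $\ell_2$ norm $\lessapprox1$. Hence $\sum_\chi|T(\chi)|^4\lessapprox E^2$. By \eqref{eq:count} and Cauchy--Schwarz,
\[
 \sum_{\chi\in\cX,\ q_\chi\leq E}|T(\chi)|^2\lessapprox E^{3/2}.
\]
By duality, applied to each coordinate of the vectors $v_\chi$,
\[
 \sum_{1\leq l\leq N}\Big\|\sum_\chi\chi(l)v_\chi\Big\|^2\lessapprox E^{3/2}\sum_\chi\|v_\chi\|^2 .
\]
Negative $l$ are handled by replacing $v_\chi$ with $\chi(-1)v_\chi$. Cauchy--Schwarz in $l$ gives the first assertion.

Let $d=2$. Each $\chi\in\cX$ has the form $\chi_0\cdot(\frac\cdot q)$, where $q$ is odd and squarefree, and $\chi_0$ is one of the four primitive characters of conductor dividing $8$. We may fix $\chi_0$. Write $l=ut^2s$, with $u\in\{\pm1,\pm2\}$, $t\geq1$, and $s\geq1$ odd and squarefree. Then
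\[
 \chi(l)=\chi(ut^2)\,\chi_0(s)\Big(\frac sq\Big).
\]
Fix $u$ and $t$, and absorb $\chi(ut^2)$ into $v_\chi$. By the dual form of \eqref{eq:HB} and Cauchy--Schwarz, the sum over $s\leq N/t^2$ is
\[
 \lessapprox(N/t^2)^{1/2}E^{1/2}\Big(\sum_\chi\|v_\chi\|^2\Big)^{1/2}.
\]
Summing over $u$ and $t\leq N^{1/2}$ costs only a logarithm.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Fix $g\leq M$ and put $E=N^\nu M^{2\eta}$. Let $v_\chi=(A_{c,g}(\chi\psi))_{c,\psi}$, regarded as a vector in $\ell_2$. Then $\sum_\chi\|v_\chi\|^2=\mathcal A_g^2$. By \eqref{eq:piece},
\[
 \Big\|\sum_{q_\chi\leq E}D_{g,\chi,n}\Big\|_\infty
 \ll\sum_{0<|l|\leq N}\Big|\sum_{q_\chi\leq E}\chi(l)\,U_{g,\chi,n}(l)\Big| .
\]
For each $l$, apply Lemma \ref{lem:orth} with $m=gl$ and
\[
 z_{c,\psi}=\psi(l)\sum_{q_\chi\leq E}\chi(l)A_{c,g}(\chi\psi).
\]
We obtain
\[
 \E\Big\|\sum_{q_\chi\leq E}D_{g,\chi,n}\Big\|_\infty
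 \lessapprox\sum_{0<|l|\leq N}\Big\|\sum_{q_\chi\leq E}\chi(l)v_\chi\Big\| .
\]
By Lemma \ref{lem:sieve}, this is $\lessapprox N^{5/4}M^{2\eta}\mathcal A_g$ when $\nu=1$, and $\lessapprox N^{(1+\nu)/2}M^\eta\mathcal A_g$ when $d=2$. Now sum over $g$ using \eqref{eq:sumg}.
\end{proof}

\section{\textbf{Large conductors}}\label{sec:large}

Put $r=\lceil A/\eta\rceil$ and $\sigma=\eta/(2r)$, so that $Q^{1/r}\leq M^\eta$.

\begin{proposition}\label{prop:large}
The following estimates hold.
\begin{enumerate}
\item[{\rm(i)}] For every prime $n>Q$, $\ \|D_n^{>4/3}\|_\infty\lessapprox M^{-\sigma}k$.
\item[{\rm(ii)}] $\E\|D_n^{>1}\|_\infty\lessapprox M^{-\sigma}k+M^{\frac43+2\eta}k^{1/2}$.
\item[{\rm(iii)}] If $d=2$ and {\rm(H)} holds, there is $\sigma'=\sigma'(\delta)>0$ such that $\|D_n^{>1}\|_\infty\lessapprox M^{-\sigma'}k$ for every prime $n>Q$.
\end{enumerate}
\end{proposition}

For a primitive character $\chi$ of conductor $q>1$, define the trigonometric polynomial
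\[
 b_{\chi,N}(t)=q^{-1/2}\sum_{l\in\Z}w(l/N)\,\chi(l)\,e(lt).
\]
Since $\chi(0)=0$, formula \eqref{eq:piece} and Lemma \ref{lem:measure} give
\begin{equation}\label{eq:conv}
 D_{g,\chi,n}(\theta)=q_\chi^{1/2}\int_\T b_{\chi,N}(t-g\theta)\,d\mu_{g,\chi,n}(t).
\end{equation}

The function $b_{\chi,N}$ is essentially an average of $\bar\chi$ over an interval of length $q/N$. Indeed, \eqref{eq:gauss} and Poisson summation yield
\[
 b_{\chi,N}(t)=\frac{q^{1/2}}{\tau(\bar\chi)}\cdot\frac Nq\sum_{y\in\Z}\bar\chi(y)\,W\Big(\frac{y+qt}{q/N}\Big).
\]
Suppose that $1\leq N\leq q$, and let $H=\lceil q/N\rceil$. Cut the sum into blocks of length $H$ and apply partial summation on each block. Since $W$ is a Schwartz function,
\begin{equation}\label{eq:blocks}
 |b_{\chi,N}(t)|\ll\frac1H\sum_{j\in\Z}\frac{V_{\chi,H}(\lfloor-qt\rfloor+jH)}{(1+|j|)^2}.
\end{equation}

\begin{lemma}\label{lem:moment}
Let $N\geq1$, and let $\chi\in\cX$ satisfy $NM^{2\eta}<q_\chi\leq Q$. Then
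\[
 \|b_{\chi,N}\|_{2r}^{2r}\ll M^\eta Nq_\chi^{-3/2},
 \qquad
 \|b_{\chi,N}\|_\infty^{2r}\ll M^\eta N^2q_\chi^{-3/2}.
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi_0\chi_1$, with $q_{\chi_0}\leq d^3$ and $q=q_{\chi_1}$ squarefree. Expanding $\chi_0$ in additive characters, we express $b_{\chi,N}$ as a combination of at most $d^3$ translates of $b_{\chi_1,N}$ with bounded coefficients. As $q\asymp q_\chi$, it suffices to treat $\chi_1$.

Let $H=\lceil q/N\rceil$. Then $H\geq d^{-3}M^{2\eta}>q^{1/(2r)}$. Split the integers $0\leq t<q$ into residue classes modulo $H$, and apply Lemma \ref{lem:shao} with $\kappa=\frac1{2r}$ to each class. This gives
\[
 \sum_{t\bmod q}V_{\chi_1,H}(t)^{2r}\ll q^{\frac12+\frac1r}H^{2r-1}.
\]
By \eqref{eq:blocks} and Minkowski's inequality,
\[
 \|b_{\chi_1,N}\|_{2r}^{2r}\ll H^{-2r}q^{-1}\cdot q^{\frac12+\frac1r}H^{2r-1}\ll M^\eta Nq^{-3/2}.
\]
The second estimate follows from Nikolskii's inequality $\|b\|_\infty^{2r}\ll N\|b\|_{2r}^{2r}$ for trigonometric polynomials of degree at most $N$.
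\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
(i). If $q_\chi>N^{4/3}M^{2\eta}$, Lemma \ref{lem:moment} gives $\|b_{\chi,N}\|_\infty^{2r}\ll M^{-2\eta}$, and so $\|b_{\chi,N}\|_\infty\ll M^{-\sigma}$. The assertion follows from \eqref{eq:conv} and Lemma \ref{lem:measure}.

(ii). By (i), it remains to treat the pairs $(g,\chi)$ with
\begin{equation}\label{eq:range}
 NM^{2\eta}<q_\chi\leq N^{4/3}M^{2\eta}.
\end{equation}
Fix such a pair. Split $b=b_{\chi,N}$ as $b^\flat+b^\sharp$, where $b^\sharp=b\,\mathbf 1_{\{|b|>M^{-\sigma}\}}$. This splitting does not depend on $n$. We have $\|b^\flat\|_\infty\leq M^{-\sigma}$, and by Lemma \ref{lem:moment},
\begin{equation}\label{eq:sharp}
 \|b^\sharp\|_2^2\leq M^{(2r-2)\sigma}\|b\|_{2r}^{2r}\ll M^{2\eta}Nq_\chi^{-3/2}.
\end{equation}

Let $K$ be the de la Vall\'ee Poussin kernel of order $\lceil N\rceil$ with its constant term removed. Then $\|K\|_1\leq4$ and $|\widehat K|\leq1$. Moreover $\widehat K(l)=1$ for $0<|l|\leq N$, and $\widehat K$ is supported in $0<|l|\leq4N$. Hence
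\[
 b=b*K=b^\flat*K+b^\sharp*K .
\]
Insert this in \eqref{eq:conv}. We estimate the first part by total variation, and the second by expanding in Fourier series and using Cauchy--Schwarz:
\[
 \|D_{g,\chi,n}\|_\infty\leq4M^{-\sigma}q_\chi^{1/2}\|\mu_{g,\chi,n}\|
 +q_\chi^{1/2}\|b^\sharp\|_2\Big(\sum_{0<|l|\leq4N}|U_{g,\chi,n}(l)|^2\Big)^{1/2}.
\]
By Lemma \ref{lem:measure}, the first terms add up to $\lessapprox M^{-\sigma}k$.

For the second terms, put $\mathcal A_{g,\chi}^2=\sum_{c,\psi}|A_{c,g}(\chi\psi)|^2$. Since $|gl|\leq4M\leq Q$, Lemma \ref{lem:orth} gives $\E|U_{g,\chi,n}(l)|^2\lessapprox\mathcal A_{g,\chi}^2$. Together with \eqref{eq:sharp}, this bounds the average of the second term by
\[
 \lessapprox q_\chi^{1/2}\cdot M^\eta N^{1/2}q_\chi^{-3/4}\cdot N^{1/2}\mathcal A_{g,\chi}
 =M^\eta N\,q_\chi^{-1/4}\mathcal A_{g,\chi}.
\]
By \eqref{eq:count}, the sum of $q_\chi^{-1/2}$ over the characters $\chi\in\cX$ in the range \eqref{eq:range} is $\lessapprox N^{2/3}M^\eta$. Also $\sum_\chi\mathcal A_{g,\chi}^2=\mathcal A_g^2$. By Cauchy--Schwarz, the sum over $\chi$ is therefore $\lessapprox M^{2\eta}N^{4/3}\mathcal A_g$. Summing over $g$ by \eqref{eq:sumg} proves (ii).

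(iii). Let $NM^{2\eta}<q_\chi\leq Q$ and $H=\lceil q_\chi/N\rceil$, so that $H\geq M^{2\eta}$. Apply (H) with $\gamma=\eta/A$, and note that $q_\chi^\gamma\leq M^\eta$. Estimating sums of length at most $M^\eta$ trivially, we obtain
\[
 V_{\chi,H}(t)\leq M^\eta+CHq_\chi^{-\rho}\ll H\big(M^{-\eta}+M^{-2\eta\rho}\big).
\]
By \eqref{eq:blocks}, $\|b_{\chi,N}\|_\infty\ll M^{-\sigma'}$ with $\sigma'=\min(\eta,2\eta\rho)$. We conclude as in (i).
\end{proof}

\section{\textbf{Proofs of Theorems \ref{thm:upper} and \ref{thm:cond}}}\label{sec:proof}

\begin{proof}
It suffices to consider small $\varepsilon$ and $0<\delta<\frac13$. We treat three cases together:
\begin{itemize}
\item $\beta=\frac83$ and $d\geq2$;
\item $\beta=\frac73$ and $d=2$;
\item $\beta=2$ and $d=2$, under Hypothesis (H).
\end{itemize}
Let $|X|\geq M^{\beta+\delta}$. Discarding points, we may assume that $|X|\leq M^3$. By Lemma \ref{lem:cluster}(i) and the choice of $J$,
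\[
 k\geq J^{-1}M^{\beta+\delta-3/J}\geq M^{\beta+\delta/2}=M^{\beta+10\eta}.
\]

In the first case, write $D_n=D_n^{\leq1}+D_n^{>1}$ and use Propositions \ref{prop:small} and \ref{prop:large}(ii). In the second, write $D_n=D_n^{\leq4/3}+D_n^{>4/3}$ and use Propositions \ref{prop:small} and \ref{prop:large}(i). In the third, write $D_n=D_n^{\leq1}+D_n^{>1}$ and use Propositions \ref{prop:small} and \ref{prop:large}(iii). In each case we obtain, for some $\sigma_0=\sigma_0(\delta)>0$,
\[
 \E\|D_n\|_\infty\lessapprox M^{-\sigma_0}k+M^{\frac\beta2+2\eta}k^{1/2}
 \leq\big(M^{-\sigma_0}+M^{-3\eta}\big)k .
\]
For large $M$ it follows that $\E\|D_n\|_\infty<k$. Thus $\|D_n\|_\infty<k$ for infinitely many primes $n$. By \eqref{eq:criterion}, applied to $X'=\bigcup_c(x_c+Y_c)$, the set $n^dX$ is $\varepsilon$-dense for each such $n$.

Since $M\asymp\varepsilon^{-1}$, this proves Theorem \ref{thm:upper} and the upper bound in Theorem \ref{thm:cond}. The lower bound in Theorem \ref{thm:cond} follows from Theorem \ref{thm:lower}.
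\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:lower}}}\label{sec:lower}

For unrestricted multipliers, the lower bound $\varepsilon^{-2}$ is given by the fractions with denominator at most $\varepsilon^{-1}$. For $d$-th powers we can also use larger denominators $q$, provided that the $d$-th powers have large index in $(\Z/q\Z)^\times$. For squarefree $q$ this index is
\[
 \iota(q)=\prod_{p\mid q}\gcd(d,p-1).
\]
Put
\[
 f(q)=\sum_{s\mid q}\frac s{\iota(s)}=\prod_{p\mid q}\Big(1+\frac p{\iota(p)}\Big).
\]
Call $x\in\T$ \emph{good} if $n^dx$ lies outside the open arc $(0,\varepsilon)$ for every $n\in\mathbb N$.

\begin{lemma}\label{lem:good}
If $q$ is squarefree and $f(q)\leq\frac1{2\varepsilon}$, then at least $\frac12\varphi(q)$ points of order $q$ are good.
\end{lemma}

\begin{proof}
Let $(a,q)=1$, and suppose that $n^da/q\in(0,\varepsilon)$ modulo $1$. Put $g=(n,q)$ and $s=q/g$, and write $n=gu$. Since $q$ is squarefree, $g$ and $u$ are units modulo $s$. Moreover,
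\[
 g^{d-1}u^da\equiv b\pmod s
\]
for some integer $b$ with $0<b<\varepsilon s$. For given $s$, the residue of $a$ modulo $s$ therefore lies in one of at most $\varepsilon s$ cosets of the subgroup of $d$-th powers. Each coset accounts for a proportion $1/\iota(s)$ of the units $a$ modulo $q$. Summing over $s\mid q$, we see that the proportion of points that are not good is at most $\varepsilon f(q)\leq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
No dilation of a set of good points by a $d$-th power is $\varepsilon$-dense. By Lemma \ref{lem:good}, it suffices to show that
\begin{equation}\label{eq:goal}
 \sum_{\substack{q\text{ squarefree}\\ f(q)\leq1/(2\varepsilon)}}\varphi(q)\gg\varepsilon^{-2}\big(\log\tfrac1\varepsilon\big)^{a_d}.
\end{equation}

Let $v(q)=\varphi(q)/f(q)^2$. This function is multiplicative on squarefree integers, and $v(p)=\iota(p)^2/p+O(p^{-2})$. Let $P$ be the product of the primes $p\leq z$. Mertens's theorem in progressions modulo $d$ gives
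\[
 Z=\sum_{q\mid P}v(q)=\prod_{p\leq z}\big(1+v(p)\big)\asymp(\log z)^{a_d+1}.
\]
Furthermore,
\[
 \frac1Z\sum_{q\mid P}v(q)\log f(q)=\sum_{p\leq z}\frac{v(p)}{1+v(p)}\log f(p)\leq C\log z
\]
with $C=C(d)\geq1$. Take $z=\varepsilon^{-1/(8C)}$. By Markov's inequality, the divisors $q$ of $P$ with $f(q)\leq\varepsilon^{-1/4}$ carry at least half of the sum $Z$.

For such a divisor $q$, put $T=(4\varepsilon f(q))^{-1}$, and let $p$ be a prime in $(T/2,T]$. For small $\varepsilon$ we have $p>z$. Hence $pq$ is squarefree and determines the pair $(p,q)$. Also $f(pq)\leq2pf(q)\leq\frac1{2\varepsilon}$. By the prime number theorem,
\[
 \sum_{T/2<p\leq T}\varphi(pq)\gg\frac{\varphi(q)\,T^2}{\log T}\gg\frac{v(q)}{\varepsilon^2\log\frac1\varepsilon}.
\]
Summing over these $q$ gives \eqref{eq:goal}.
\end{proof}

\end{document}
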